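\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Rigidity of infinite sphere packings with prescribed combinatorial scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996, Cooper and Rivin defined a combinatorial scalar curvature for sphere packings on triangulated $3$-manifolds. On a closed manifold this curvature determines the radii up to scaling, by a theorem of Xu. We prove the corresponding rigidity for infinite triangulations of bounded degree that are quasi-isometric to $\R^3$. One of the two packings is assumed to be uniformly non-degenerate, with radii bounded above and below. Nothing is assumed about the other. In particular, a periodic scalar-flat packing is, up to scaling, the only scalar-flat packing on its triangulation. The planar maximum principle is not available in this setting. We replace it by an energy inequality, a ring lemma based on the capacity of curves, and a large-scale form of De Giorgi's method.
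\end{abstract}

\maketitle

\section{Introduction}

In 1987, Rodin and Sullivan \cite{RS} showed that a packing of the plane by disks with disjoint interiors and hexagonal combinatorics consists of congruent disks. Schramm \cite{Sch} and He \cite{He} extended this rigidity to general infinite packings and disk patterns, and Luo, Sun and Wu \cite{LSW} obtained an analogue for vertex scalings. If one requires only that the combinatorial curvature vanish, the hexagonal packing is not unique, because of the Doyle spirals. Doyle's conjecture that there are no further examples is the subject of the recent preprint \cite{Doyle}.

Cooper and Rivin \cite{CR} initiated the three-dimensional theory. They measured curvature by the defect of the solid angles at a vertex, and proved that on a closed manifold it determines the radii locally, up to scaling. See also \cite{Ri,G1}. The global statement was proved by Xu \cite{Xu}. This leaves the question of whether the Cooper--Rivin curvature determines an \emph{infinite} packing. We have not found this question stated as a conjecture, and we know of no earlier answer to it, even for periodic triangulations of $\R^3$. The planar arguments rest on a maximum principle, and this does not carry over, because the weights of the associated Laplacian can be negative \cite{G1,G2}. In this paper we answer the question for uniform packings on triangulations that look like $\R^3$ at large scales.

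Let $\T$ be a simplicial triangulation of a connected non-compact $3$-manifold without boundary, and let $V$ be its set of vertices. We always assume that the vertex degrees are bounded. We give $V$ the graph distance $d$ of the $1$-skeleton, write $x\sim y$ for adjacent vertices, and identify a tetrahedron $t$ with its set of four vertices.

Four positive numbers $r_1,\dots,r_4$ are the radii of four mutually externally tangent balls with affinely independent centers if and only if they belong to the set
\[
\Omega=\Big\{r\in\R^4_{>0}\ :\ \Big(\sum_{i}\frac1{r_i}\Big)^2>2\sum_i\frac1{r_i^2}\Big\}.
\]
In this case let $\alpha_i(r)$ be the solid angle at the $i$-th vertex of the Euclidean tetrahedron with edge lengths $r_i+r_j$. If $r\notin\Omega$, the smallest radius occurs at exactly one vertex. Following \cite{Xu}, we then put $\alpha_i(r)=2\pi$ at that vertex and $\alpha_i(r)=0$ at the other three.

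\begin{definition}[\cite{CR,Xu}]\label{def packing}
A \emph{sphere packing} on $\T$ is a function $r:V\to(0,+\infty)$. It is \emph{non-degenerate} if $r|_t\in\Omega$ for every tetrahedron $t$. Its \emph{combinatorial scalar curvature} at $i\in V$ is
\[
K_i(r)=4\pi-\sum_{t\ni i}\alpha_i(r|_t).
\]
The packing is \emph{scalar-flat} if $K(r)\equiv0$.
\end{definition}

A scalar-flat packing may have cone singularities along the edges, so it need not be realized by balls in $\R^3$, even locally.

\begin{definition}\label{def uniform}
A sphere packing $\bar r$ on $\T$ is \emph{uniform} if there is a compact set $\mathcal K\subset\Omega$ that contains $\bar r|_t$ for every tetrahedron $t$.
\end{definition}

Constant packings are uniform. So is the lift of a non-degenerate packing from a closed manifold to a covering space. Our main result is the following.

\begin{theorem}\label{main}
Suppose that the $1$-skeleton of $\T$ is quasi-isometric to $\R^3$, and let $\bar r$ be a uniform sphere packing on $\T$. If $r$ is any sphere packing on $\T$ with $K(r)=K(\bar r)$, then $r$ is a constant multiple of $\bar r$.
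\end{theorem}

No boundedness, completeness, embeddedness, non-degeneracy or Delaunay condition is imposed on $r$, and $\T$ need not be periodic. As an example, take the face-centered cubic packing by unit balls and insert a ball of radius $\sqrt2-1$ into each octahedral hole. The tangency graph is the $1$-skeleton of a triangulation of $\R^3$. By Theorem \ref{main}, every scalar-flat packing on this triangulation is a multiple of the given one. Thus the Rodin--Sullivan theorem has a three-dimensional counterpart in which the curvature condition alone suffices, and the Doyle spirals have no counterpart. The hypothesis on the large-scale geometry of $\T$ cannot be omitted: rigidity fails on the connected sum $\R^3\#\R^3$.

The smooth model for the theorem is the fact that a metric $f^4g_{\R^3}$ is scalar-flat only if the positive function $f$ is harmonic, hence constant. Accordingly we study $f=\sqrt{r/\bar r}$. The concavity results of \cite{CR,Xu} give a Caccioppoli inequality for $f$. We do not obtain one for the truncations of $f$ on the graph itself, but we show that the error disappears at large scales. The analytic techniques come from elliptic theory: the iteration of De Giorgi \cite{DG}, the logarithmic estimate of Moser \cite{Mo}, higher integrability as in \cite{Ge,GG}, and the compactness approach to large-scale regularity of Avellaneda and Lin \cite{AL}.

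Section \ref{sec prelim} contains estimates for a single tetrahedron and the facts we need from analysis on graphs. In Section \ref{sec tools} we prove the energy inequality and the ring lemma, and study blow-down sequences. In Section \ref{sec rigidity} we prove a more general form of Theorem \ref{main}, deduce a statement about finite packings, and construct the non-rigid examples.

\section{Preliminaries on sphere packings and analysis on graphs}\label{sec prelim}

Throughout the paper, $\bar r$ is a uniform packing on $\T$ and $r$ is an arbitrary one. We put $f=\sqrt{r/\bar r}$. For a tetrahedron $t$ and a vertex $i\in t$, let
\begin{equation}\label{notation}
m_t=\max_t f,\qquad \delta_t=1-\frac{\min_t f}{m_t},\qquad
\beta^t_i=\bar r_i\big(\alpha_i(r|_t)-\alpha_i(\bar r|_t)\big).
\end{equation}
For a function $h$ on $V$ we write $\osc_t h=\max_t h-\min_t h$. Thus $\osc_t f=m_t\delta_t$. Note that
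\begin{equation}\label{equation}
K_i(r)=K_i(\bar r)\quad\Longleftrightarrow\quad\sum_{t\ni i}\beta_i^t=0 .
\end{equation}
Let $\Delta$ be a bound for the vertex degrees. Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $\Delta$, on $\mathcal K$, and on the constants in whichever of the conditions (D), (P), (G) below are assumed.

\subsection{Basic properties of solid angles}

\begin{lemma}[\cite{CR,Ri,G1,Xu}]\label{concavity}
The functions $\alpha_i$ are continuous on $\R^4_{>0}$ and homogeneous of degree zero. The function $F(r)=\sum_i r_i\alpha_i(r)$ has the following properties.
\begin{description}
\item[(a)] $F$ is concave and of class $C^1$ on $\R^4_{>0}$, and $\partial F/\partial r_i=\alpha_i$.
\item[(b)] $F$ is smooth on $\Omega$. At $r\in\Omega$ its Hessian is negative semi-definite with kernel $\R r$.
\end{description}
\end{lemma}

The extension beyond $\Omega$ in part (a) is due to Xu. For a tetrahedron $t$ and $u\in\R^4_{>0}$, let $\bar ru$ be the vector $(\bar r_iu_i)_{i\in t}$, and define
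\begin{equation}\label{def e}
e_t(u)=\sum_{i\in t}\bar r_iu_i\,\alpha_i(\bar r|_t)-F(\bar ru).
\end{equation}
This function is convex and homogeneous of degree one. It vanishes together with its gradient on the positive multiples of $\one=(1,1,1,1)$. At $u=f^2|_t$ we have
\begin{equation}\label{grad e}
\frac{\partial e_t}{\partial u_i}=-\beta_i^t,\qquad e_t=-\sum_{i\in t}\beta^t_if_i^2 .
\end{equation}

\begin{lemma}\label{tetra}
There is $\varepsilon_0=\varepsilon_0(\mathcal K)>0$ such that the following hold for every tetrahedron $t$.
\begin{description}
\item[(a)] $|\beta_i^t|\le C\delta_t$ for $i\in t$.
\item[(b)] $\sum_{i\in t}\beta_i^t\ge c\,\delta_t^2$.
\item[(c)] $\sum_{i\in t}\beta_i^tf_i^2\le -c\,m_t^2\delta_t^2$.
\item[(d)] $\big|\sum_{i\in t}\beta_i^tf_i\big|\le C m_t\delta_t^3$.
\item[(e)] If $i,j\in t$ and $f_j\le\varepsilon_0f_i$, then $\beta_i^t<0$.
\end{description}
\end{lemma}

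\begin{proof}
We drop the index $t$. By homogeneity we may assume $m=1$. Put $u=f^2$, so that $\max u=1$ and $\delta\le1-\min u\le2\delta$. For $s\in[0,1]$ let $u_s=\one+s(u-\one)$ and $\varphi(s)=e(u_s)$. Then $\varphi$ is convex, $\varphi(0)=\varphi'(0)=0$, and \eqref{grad e} gives
\begin{equation}\label{phi}
\varphi(1)=-\sum\beta_iu_i,\qquad \varphi'(1)-\varphi(1)=\sum\beta_i .
\end{equation}
Choose $s_0=s_0(\mathcal K)\in(0,\frac12]$ such that $\bar ru'$ stays in a fixed compact subset of $\Omega$ whenever $|u'-\one|_\infty\le s_0$.

To prove (b) and (c), let $s\le s_0$. The coordinates of $u_s$ lie in $[\frac12,1]$, while $u-\one$ has one coordinate equal to $0$ and one at most $-\delta$. Hence the distance from $u-\one$ to the line $\R u_s$ is at least $\delta/3$. By Lemma \ref{concavity} (b) and compactness, $\varphi''\ge c\delta^2$ on $[0,s_0]$. Convexity now gives
\begin{gather*}
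\varphi(1)\ge\varphi(s_0)\ge c\delta^2,\\
\varphi'(1)-\varphi(1)\ge s_0\varphi'(s_0)-\varphi(s_0)=\int_0^{s_0}s\varphi''(s)\,ds\ge c\delta^2 .
\end{gather*}
By \eqref{phi}, these are (c) and (b).

If $\delta\ge s_0/2$, then (a) and (d) hold because the $\beta_i$ are bounded. If $\delta<s_0/2$, then $e$ is smooth with uniformly bounded derivatives along the whole segment from $\one$ to $u$. This gives (a). It also gives $|\varphi'''|\le C\delta^3$, and hence $|\varphi'(1)-2\varphi(1)|\le C\delta^3$. Since $2f_i=1+u_i-(1-f_i)^2$, we have
\[
2\sum\beta_if_i=\varphi'(1)-2\varphi(1)-\sum\beta_i(1-f_i)^2,
\]
and (d) follows.

For (e), we have $r_j/r_i\le C\varepsilon_0^2<1$ if $\varepsilon_0$ is small. If $r|_t\notin\Omega$, this implies $\alpha_i(r|_t)=0$. If $r|_t\in\Omega$, the angle $\vartheta$ at $i$ of a face $ijk$ satisfies
\[
\sin^2\frac\vartheta2=\frac{r_jr_k}{(r_i+r_j)(r_i+r_k)}\le\frac{r_j}{r_i}.
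\]
So two sides of the spherical triangle whose area is $\alpha_i(r|_t)$ have length at most $C\varepsilon_0$, and $\alpha_i(r|_t)\le C\varepsilon_0^2$. On the other hand, $\alpha_i(\bar r|_t)\ge c$. This proves (e).
\end{proof}

\subsection{Doubling and Poincar\'e inequalities}

For real $R>0$ let $B(x,R)=\{y\in V:d(x,y)\le R\}$. If $B=B(x,R)$, then $\lambda B=B(x,\lambda R)$. We write $|B|$ for the number of vertices of $B$, and $h_B=\avg_Bh$ for the mean of $h$ over $B$. Put $|\nabla h|(x)=\max_{y\sim x}|h(y)-h(x)|$. Then
\[
|\nabla h|(x)\le\max_{t\ni x}\osc_th\le2|\nabla h|(x).
\]
Each vertex lies in a bounded number of tetrahedra, so we pass freely between sums over vertices and sums over tetrahedra. We consider three conditions, with a constant $C_0\geq 1$ and an integer $\lambda\ge1$.
\begin{description}
\item[(D)] $|2B|\le C_0|B|$ for every ball $B$.
\item[(P)] $\avg_B|h-h_B|\le C_0R\avg_{\lambda B}|\nabla h|$ for every ball $B=B(x,R)$ and every function $h$.
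\item[(G)] $|B(x,R)|\le C_0R^3$ for all $x\in V$ and $R\ge1$.
\end{description}
All three hold on $\Z$, $\Z^2$ and $\Z^3$, and (D) and (P) hold on every Cayley graph of polynomial growth \cite{CS1}. Condition (G), and the conjunction of (D) and (P), are preserved by quasi-isometries between graphs of bounded degree \cite{CS2}.

We use the Sobolev--Poincar\'e inequality and Gehring's lemma in the following forms.

\begin{lemma}[{\cite[Theorem 5.1]{HK}}]\label{sobolev}
Assume \textup{(D)} and \textup{(P)}. There are $\kappa>1$, $q\in(1,2)$ and $\lambda_1\ge1$ such that, for every ball $B=B(x,R)$ and every function $h$,
\[
\Big(\avg_B|h-h_B|^{2\kappa}\Big)^{1/2\kappa}\le CR\Big(\avg_{\lambda_1B}|\nabla h|^q\Big)^{1/q}.
\]
\end{lemma}

\begin{lemma}[\cite{Ge,ZG,AHT}]\label{gehring}
Assume \textup{(D)}. Let $q\in(1,2)$ and $A>1$, and let $w:V\to[0,+\infty)$ satisfy $(\avg_Bw^2)^{1/2}\le A(\avg_{AB}w^q)^{1/q}$ for every ball $B$. Then there are $p\in(2,4]$ and $A'>1$, depending only on $C_0$, $q$ and $A$, such that $(\avg_Bw^p)^{1/p}\le A'(\avg_{A'B}w^2)^{1/2}$ for every ball $B$.
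\end{lemma}

\section{Energy inequality, ring lemma and blow-down sequences}\label{sec tools}

This section contains the three ingredients of the proof. The energy inequality needs no assumption on the large-scale geometry of $\T$. The ring lemma is the only place where (G) is used.

\subsection{The energy inequality}

\begin{lemma}\label{energy}
Let $\eta:V\to[0,+\infty)$ have finite support, and suppose that $K(r)=K(\bar r)$ on this support. Put $\eta_t=\max_t\eta$. Then for every $a\ge0$,
\begin{equation}\label{cacc}
\sum_t\eta_t^2\,(m_t^2+a^2)\,\delta_t^2\le C\sum_t(\osc_t\eta)^2\max_t\,(f-a)^2 .
\end{equation}
Moreover,
\begin{equation}\label{capacity}
\sum_t\eta_t^2\,\delta_t^2\le C\sum_t(\osc_t\eta)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{equation}, $\sum_t\sum_{i\in t}\beta_i^t(a^2-f_i^2)\eta_i^2=0$. Therefore
\[
\sum_t\eta_t^2\sum_{i\in t}\beta_i^t(a^2-f_i^2)=\sum_t\sum_{i\in t}\beta_i^t(a^2-f_i^2)(\eta_t^2-\eta_i^2).
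\]
By Lemma \ref{tetra} (b) and (c), the left side is at least $c\sum_t\eta_t^2(a^2+m_t^2)\delta_t^2$. By Lemma \ref{tetra} (a), the right side is at most
\[
C\sum_t\eta_t(a+m_t)\delta_t\cdot\osc_t\eta\cdot\max_t|f-a| .
\]
The Cauchy--Schwarz inequality gives \eqref{cacc}. Dividing by $a^2$ and letting $a\to\infty$ gives \eqref{capacity}.
\end{proof}

Let $B=B(x,R)$ with $R\ge1$, suppose that the curvatures agree on $2B$, and assume (D). Taking $\eta=\min\{1,(2-d(x,\cdot)/R)_+\}$ in Lemma \ref{energy}, we obtain
\begin{align}
\sum_{t\cap B\neq\emptyset}(m_t^2+a^2)\,\delta_t^2&\le \frac C{R^2}\sum_{3B}(f-a)^2\qquad(a\ge0),\label{cacc ball}\\
\sum_{t\cap B\ne\emptyset}\delta_t^2&\le\frac C{R^2}\,|B| .\label{capacity ball}
\end{align}

\begin{corollary}\label{higher}
Assume \textup{(D)} and \textup{(P)}, and suppose that $K(r)=K(\bar r)$ on $V$. There are constants $p\in(2,4]$ and $\rho_0\in(0,\frac13]$ such that, for all $x\in V$, $R\ge1/\rho_0$ and $a\ge0$,
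\[
\Big(\avg_{B(x,\rho_0R)}|\nabla f|^p\Big)^{1/p}\le\frac CR\Big(\avg_{B(x,R)}(f-a)^2\Big)^{1/2}.
\]
\end{corollary}

\begin{proof}
Let $B$ be a ball of radius at least $1$. Apply \eqref{cacc ball} with $a=f_{3B}$, and then Lemma \ref{sobolev}. This gives
\[
\Big(\avg_B|\nabla f|^2\Big)^{1/2}\le C\Big(\avg_{3\lambda_1B}|\nabla f|^q\Big)^{1/q}.
\]
The same inequality holds for radius less than $1$, since $B$ is then a single vertex and $|3\lambda_1B|\le C$. By (D), Lemma \ref{gehring} applies to $w=|\nabla f|$. Put $\rho_0=1/(3A')$ and use \eqref{cacc ball} on $B(x,R/3)$.
\end{proof}

\subsection{A ring lemma}

In the plane, the ring lemma of \cite{RS} concerns a single flower, and He \cite{He} treats disk patterns by examining clusters of disks whose radii degenerate. Our argument also separates large radii from small ones. The interface must then follow a long path, and we exclude this because a curve in three dimensions has vanishing capacity per unit length.

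\begin{lemma}\label{ring}
Assume \textup{(D)}, \textup{(P)} and \textup{(G)}. There are constants $n_0$ and $\Lambda$ with the following property. If $K(r)=K(\bar r)$ on $B(x,n_0)$, then $\Lambda^{-1}\le f(y)/f(x)\le\Lambda$ for every $y\sim x$.
\end{lemma}

\begin{proof}
We shall choose, in this order, a small $\varepsilon\le\min\{\varepsilon_0,\frac12\}$ and large integers $\ell\geq 3$ and $J$, all independent of $x$ and $r$. Put
\[
N=2^J\ell,\qquad W=B(x,N+\lambda\ell+2),\qquad n_0=2N+2\lambda\ell+2 .
\]
The set $W$ has at most $w=\Delta^{N+\lambda\ell+3}$ vertices. Let $\Lambda=\varepsilon^{-w-1}$, and suppose that the conclusion fails for some $y\sim x$. By the pigeonhole principle there is $\tau>0$ such that the interval $(\tau,\tau/\varepsilon]$ lies between $f(x)$ and $f(y)$ and contains no value of $f|_W$.

Call a vertex \emph{low} if $f\le\tau$ there, and \emph{high} otherwise. Call a tetrahedron \emph{mixed} if it has vertices of both types. The vertices $x$ and $y$ have different types. All the mixed tetrahedra considered below lie in $W$. In such a tetrahedron $f_j\le\varepsilon f_i$ whenever $j$ is low and $i$ is high, so $\delta_t\ge\frac12$.

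\smallskip
\textbf{Claim 1.} Let $A$ be the connected component of $x$, or of $y$, in the subgraph spanned by the vertices of its own type. Then $A\not\subset B(x,N)$.

Suppose that $A\subset B(x,N)$. A tetrahedron that meets $A$ is either contained in $A$, or is mixed and has all its vertices outside $A$ of the other type. The second case occurs for the tetrahedra that contain the edge $xy$.

Assume first that $A$ is low. By Lemma \ref{tetra} (b) and (e), the number
\[
\sum_{i\in t\cap A}\beta_i^t=\sum_{i\in t}\beta_i^t-\sum_{i\in t\setminus A}\beta_i^t
\]
is non-negative for every $t$ that meets $A$, and is positive if $t$ is mixed. The sum of these numbers is zero by \eqref{equation}, which is a contradiction.

Assume next that $A$ is high. By Lemma \ref{tetra} (c), $\sum_{i\in t\cap A}\beta_i^tf_i^2\le0$ if $t\subset A$. If $t$ meets $A$ and is mixed, then parts (a) and (c) of that lemma give
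\[
\sum_{i\in t\cap A}\beta_i^tf_i^2\le-\frac c4m_t^2+C\varepsilon^2m_t^2 .
\]
We fix $\varepsilon$ so that the right side is negative. Summing over $t$ again contradicts \eqref{equation}. This proves Claim 1.

\smallskip
\textbf{Claim 2.} One of the two types has the following property: for every vertex $z\in B(x,N)$ of this type, the ball $B(z,\ell)$ meets a mixed tetrahedron.

Let $z\in B(x,N)$. By \eqref{capacity ball} and (D), at most $C\ell^{-2}|B(z,\ell)|$ mixed tetrahedra meet $B(z,\lambda\ell)$. Let $\theta$ be the proportion of high vertices in $B(z,\ell)$. Applying (P) to the indicator function of the high vertices gives $2\theta(1-\theta)\le C/\ell$. We fix $\ell$ so large that one of the types makes up a proportion less than $1/(2C_0)$ of $B(z,\ell)$, and we call this type \emph{rare at $z$}.

Let $z\sim z'$ be vertices of $B(x,N)$. The balls $B(z,\ell)$ and $B(z',\ell)$ both contain $B(z,\ell-1)$, and by (D) each has at most $C_0|B(z,\ell-1)|$ vertices. If different types were rare at $z$ and at $z'$, each type would occupy less than half of $B(z,\ell-1)$, which is absurd. Hence the same type is rare at all points of $B(x,N)$. If $z$ has this type, then the connected set $B(z,\ell)$ contains vertices of both types. This proves Claim 2.

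\smallskip
One of $x$ and $y$ has the type given by Claim 2. By Claim 1 there is a simple path $\gamma\subset B(x,N)$ with $N$ vertices, all of this type. A given tetrahedron meets $B(z,\ell)$ for at most $4\Delta^{\ell+1}$ vertices $z$. So at least $N/(4\Delta^{\ell+1})$ mixed tetrahedra meet the $\ell$-neighborhood of $\gamma$.

Let $\eta=\psi(d(\cdot,\gamma))$, where
\[
\psi(s)=1\ \ (s\le\ell),\qquad\psi(s)=1-\frac{\log_2(s/\ell)}J\ \ (\ell\le s\le N),\qquad\psi(s)=0\ \ (s\ge N).
\]
Its support lies in $B(x,2N)$. For $1\le s\le2N$, the $s$-neighborhood of $\gamma$ is covered by $CN/s$ balls of radius $2s$, so by (G) it has at most $CNs^2$ vertices. If the distance from $t$ to $\gamma$ lies in $[2^{j-1}\ell,2^{j}\ell]$, where $0\le j\le J$, then $\osc_t\eta\le C/(J2^j\ell)$. For all other tetrahedra $\osc_t\eta=0$. Therefore \eqref{capacity} gives
\[
\frac14\cdot\frac N{4\Delta^{\ell+1}}\le C\sum_{j=0}^J\frac{N(2^j\ell)^2}{(J2^j\ell)^2}\le\frac{CN}J .
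\]
This is false for large $J$.
\end{proof}

\begin{corollary}\label{polynomial}
Assume \textup{(D)}, \textup{(P)} and \textup{(G)}, and suppose that $K(r)=K(\bar r)$ on $V$. Then $f(x)\le f(o)\,(2+d(o,x))^C$ for all $o,x\in V$.
\end{corollary}

\begin{proof}
Put $w=\log f$. By Lemma \ref{ring}, $\delta_t\le1-\Lambda^{-1}$, so $\osc_tw\le C\delta_t$. By (P), the Cauchy--Schwarz inequality and \eqref{capacity ball}, we have $\avg_B|w-w_B|\le C$ for every ball $B$. It follows from (D) that $|w_B-w_{B'}|\le C$ whenever $B\subset B'$ and the radius of $B'$ is twice that of $B$. Let $k$ be the least non-negative integer with $2^k\ge d(o,x)$. Compare the means of $w$ along the balls $B(x,2^j)$, $-1\le j\le k$, and along the balls $B(o,2^j)$, $-1\le j\le k+1$. Since $B(x,2^k)\subset B(o,2^{k+1})$, we obtain $|w(x)-w(o)|\le C(k+1)$.
\end{proof}

\subsection{Blow-down sequences}

In this subsection we assume (D) and (P), and that $K(r)=K(\bar r)$ on $V$. Fix a vertex $o$, and write $B_R=B(o,R)$.

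\begin{definition}
A \emph{blow-down sequence} consists of numbers $R_n\to\infty$, $a_n\ge0$ and $s_n>0$ such that the functions $g_n=(f-a_n)/s_n$ satisfy $\avg_{B_{R_n}}g_n^2\le1$.
\end{definition}

To avoid repeated passage to subsequences, we fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For a sequence of non-negative functions $v=(v_n)$ and $0<\rho\le1$, put
\[
\la v\ra_\rho=\lim_\omega\ \avg_{B_{\rho R_n}}v_n\in[0,+\infty].
\]
We suppress the index $n$ inside these brackets. They are additive and satisfy H\"older's inequality, and $\la v\ra_\rho\le C_0\la v\ra_{\rho'}$ for $\rho\le\rho'\le2\rho$.

For $h=\pm g$ and $k\in\R$, we say that \emph{$h\le k$ at scale $\rho$} if $\la(h-k)_+^2\ra_\rho=0$. This property persists when $\rho$ decreases or $k$ increases, and the set of $k$ for which it holds is closed.

The next lemma is our substitute for the maximum principle. The constant $\rho_0$ is the one from Corollary \ref{higher}.

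\begin{lemma}\label{truncation}
Let $h=\pm g$ for a blow-down sequence. For all $l\in\R$ and $0<\rho<\rho'\le\min\{2\rho,\rho_0\}$,
\[
\big\la R^2\,|\nabla(h-l)_+|^2\big\ra_\rho\le\frac C{(\rho'-\rho)^2}\,\big\la(h-l)_+^2\big\ra_{\rho'} .
\]
\end{lemma}

\begin{proof}
We drop the index $n$. All sums are over the tetrahedra contained in $B_{\rho_0R}$. Put
\[
D_t=\osc_th=\frac{m_t\delta_t}s,\qquad H_t=\frac{a+s}s\,\delta_t,\qquad\epsilon_t=\delta_t+\min\{1,D_t\}\le2 .
\]
Corollary \ref{higher}, and \eqref{cacc ball} on $B_{R/3}$ with $a+s$ in place of $a$, give
\begin{equation}\label{bounds}
\sum D_t^p\le CR^{-p}|B_R|,\qquad\sum H_t^2\le CR^{-2}|B_R| .
\end{equation}
Since $\delta_t\le H_t$, it follows that $\sum\epsilon_t^2\le CR^{-2}|B_R|$. As $p/(p-2)\ge2$, H\"older's inequality yields
\[
\sum D_t^2\epsilon_t\le\Big(\sum D_t^p\Big)^{2/p}\Big(C\sum\epsilon_t^2\Big)^{1-2/p}=o\big(R^{-2}|B_R|\big).
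\]
Combining this with \eqref{bounds} and the Cauchy--Schwarz inequality, we find that the quantities $E_t=D_t^2\epsilon_t+D_t\delta_tH_t$ satisfy
\begin{equation}\label{error}
\sum E_t=o\big(R^{-2}|B_R|\big).
\end{equation}

For $i\in t$ put $\gamma_i^t=\mp f_i\beta_i^t/s$, the sign being opposite to the one in $h=\pm g$. Let $h_t=\max_th$, and let $f_*$ be the value of $f$ at a vertex where this maximum is attained. Lemma \ref{tetra} (a), (d) and (c) give
\begin{gather}
|\gamma_i^t|\le CD_t,\qquad\Big|\sum_{i\in t}\gamma_i^t\Big|\le CD_t\delta_t^2,\label{gamma1}\\
\sum_{i\in t}\gamma_i^t(h_i-h_t)=\frac1{s^2}\Big(-\sum_{i\in t}\beta_i^tf_i^2+f_*\sum_{i\in t}\beta_i^tf_i\Big)\ge cD_t^2-CD_t^2\delta_t .\label{gamma2}
\end{gather}

Fix $k<l$. Let $\Phi$ be the function that vanishes on $(-\infty,k]$ and has derivative $\Phi'(x)=\min\{1,(x-k)_+/(l-k)\}$. Then $0\le\Phi(x)\le\Phi'(x)(x-k)_+$. Below, $C'$ denotes constants that may also depend on $k$ and $l$. For $i\in t$ we have
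\begin{gather*}
|\Phi(h_i)-\Phi(h_t)-\Phi'(h_t)(h_i-h_t)|\le C'D_t\min\{1,D_t\},\\
\Phi(h_t)\,\delta_t\le\Big(\frac{m_t+a}s+|k|\Big)\delta_t\le D_t+C'H_t .
\end{gather*}
Together with \eqref{gamma1} and \eqref{gamma2}, these imply
\begin{equation}\label{chain}
\sum_{i\in t}\gamma_i^t\,\Phi(h_i)\ge c\,\Phi'(h_t)D_t^2-C'E_t .
\end{equation}

Let $\eta:V\to[0,1]$ equal $1$ on $B_{\rho R}$, vanish outside $B_{(\rho+\rho')R/2}$, and satisfy $\osc_t\eta\le2/((\rho'-\rho)R)$. For large $n$, every tetrahedron that meets its support lies in $B_{\rho'R}$. Since $\Phi(h_i)\le\Phi(h_t)$, we have
\begin{align*}
\Big|\sum_{i\in t}\gamma_i^t\,\Phi(h_i)(\eta_t^2-\eta_i^2)\Big|
&\le CD_t\,\Phi'(h_t)(h_t-k)_+\,\eta_t\osc_t\eta\\
&\le\frac c2\,\eta_t^2\,\Phi'(h_t)D_t^2+C(\osc_t\eta)^2(h_t-k)_+^2,
\end{align*}
where $c$ is the constant in \eqref{chain}. By \eqref{equation}, $\sum_t\sum_{i\in t}\gamma_i^t\Phi(h_i)\eta_i^2=0$. Hence
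\[
\sum\eta_t^2\,\Phi'(h_t)D_t^2\le\frac C{(\rho'-\rho)^2R^2}\sum_{B_{\rho'R}}(h-k)_+^2+C'\sum E_t .
\]
If $\osc_t(h-l)_+\ne0$, then $h_t>l$ and $\Phi'(h_t)=1$. So the left side is at least $\frac14\sum_{B_{\rho R}}|\nabla(h-l)_+|^2$. Multiply by $R^2/|B_{\rho R}|$ and take the limit along $\omega$. By \eqref{error} and (D) the last term disappears, and we obtain the asserted inequality with $(h-k)_+$ on the right. Its constant does not depend on $k$, so we may let $k\uparrow l$.
\end{proof}

De Giorgi's argument now applies in the limit. We include it because the brackets are not integrals over a fixed space.

\begin{proposition}\label{degiorgi}
Let $h=\pm g$ for a blow-down sequence, and let $k\in\R$.
\begin{description}
\item[(a)] If $\rho\le\rho_0$, then $h\le k+C_1\la(h-k)_+^2\ra_\rho^{1/2}$ at scale $\rho/2$.
\item[(b)] Let $2\lambda\rho\le\rho_0$ and $\tau,\theta>0$. If $h\le k$ at scale $2\lambda\rho$ and $\la\one_{\{h\le k-\tau\}}\ra_\rho\ge\theta$, then $h\le k-c(\theta)\tau$ at scale $\rho/2$.
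\end{description}
The constants $C_1$ and $c(\theta)\in(0,1)$ do not depend on the blow-down sequence, nor on $k$, $\rho$ or $\tau$.
\end{proposition}

\begin{proof}
To prove (a), we may assume that $\la(h-k)_+^2\ra_\rho>0$. For $b>0$ and $j\ge0$ put
\[
k_j=k+(1-2^{-j})b,\qquad\varrho_j=\frac{1+2^{-j}}2\,\rho,\qquad Y_j=\la(h-k_j)_+^2\ra_{\varrho_j},
\]
and let $\varrho_j'=(\varrho_j+\varrho_{j+1})/2$. Take $\xi:V\to[0,1]$ equal to $1$ on $B_{\varrho_{j+1}R}$, vanishing outside $B_{(\varrho_{j+1}+\varrho_j')R/2}$, and with $|\nabla\xi|\le C2^j/(\rho R)$. For large $n$, the function $v=\xi\,(h-k_{j+1})_+$ and its gradient are supported in $B_{\varrho_j'R}$, and
\[
|\nabla v|\le|\nabla(h-k_{j+1})_+|+|\nabla\xi|\,(h-k_{j+1})_+ .
\]
Lemma \ref{sobolev} on $B_{\rho R}$ and Lemma \ref{truncation} for the radii $\varrho_j'<\varrho_j$ give
\[
\la v^{2\kappa}\ra_\rho^{1/\kappa}\le C\rho^2\la R^2|\nabla v|^2\ra_{\varrho_j'}+C\la v^2\ra_{\varrho_j'}\le C4^jY_j .
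\]
Also $\la\one_{\{h>k_{j+1}\}}\ra_{\varrho_j}\le4^{j+1}Y_j/b^2$. With $\nu=1-1/\kappa$, H\"older's inequality yields
\[
\frac{Y_{j+1}}{b^2}\le C\,16^j\Big(\frac{Y_j}{b^2}\Big)^{1+\nu}.
\]
If $Y_0/b^2\le C^{-1/\nu}16^{-1/\nu^2}$, then induction gives $Y_j\le16^{-j/\nu}Y_0$. This condition holds for $b=C_1Y_0^{1/2}$ with a suitable $C_1$. Since $\la(h-k-b)_+^2\ra_{\rho/2}\le C_0Y_j$ for all $j$, part (a) follows.

To prove (b), now put
\[
k_j=k-2^{-j}\tau,\qquad P_j=\la\one_{\{h>k_j\}}\ra_\rho,\qquad\mu_j=\la\one_{\{k_{j-1}<h<k_{j+2}\}}\ra_{\lambda\rho}.
\]
Then $P_j$ is non-increasing and $\sum_{j\ge1}\mu_j\le3$. For $j\ge1$ let $v=\min\{(h-k_j)_+,2^{-j-1}\tau\}$. It vanishes on $\{h\le k-\tau\}$ and equals $2^{-j-1}\tau$ on $\{h>k_{j+1}\}$. If a non-negative function $v$ vanishes on a proportion $\theta'$ of a ball $B$, then $\theta'v_B\le\avg_B|v-v_B|$. So (P) gives
\begin{equation}\label{isop}
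\theta\,2^{-j-1}\tau\,P_{j+1}\le C_0\,\rho\,\la R|\nabla v|\ra_{\lambda\rho}.
\end{equation}
At a vertex where $|\nabla v|\ne0$, either $k_{j-1}<h<k_{j+2}$ or $|\nabla h|>2^{-j-2}\tau$. By Corollary \ref{higher}, the proportion of vertices of the second kind in $B_{\lambda\rho R}$ tends to zero. The Cauchy--Schwarz inequality, Lemma \ref{truncation} and the hypothesis that $h\le k$ at scale $2\lambda\rho$ now give
\[
\la R|\nabla v|\ra_{\lambda\rho}\le\la R^2|\nabla(h-k_j)_+|^2\ra_{\lambda\rho}^{1/2}\,\mu_j^{1/2}\le C\rho^{-1}2^{-j}\tau\,\mu_j^{1/2}.
\]
With \eqref{isop}, this shows that $\theta^2P_{j+1}^2\le C\mu_j$. Summing over $1\le j\le J$ gives $J\theta^2P_{J+1}^2\le C$. Choose $J=J(\theta)$ so large that this forces $C_1P_{J+1}^{1/2}\le\frac12$. Since $\la(h-k_{J+1})_+^2\ra_\rho\le(2^{-J-1}\tau)^2P_{J+1}$, part (a) shows that $h\le k-2^{-J-2}\tau$ at scale $\rho/2$.
\end{proof}

\section{Rigidity of infinite sphere packings}\label{sec rigidity}

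A graph of bounded degree that is quasi-isometric to $\R^3$ satisfies (D), (P) and (G). Theorem \ref{main} is therefore contained in the next result.

\begin{theorem}\label{general}
Suppose that the $1$-skeleton of $\T$ satisfies \textup{(D)} and \textup{(P)}. Let $\bar r$ be a uniform sphere packing on $\T$, and let $r$ be a sphere packing with $K(r)=K(\bar r)$. Assume one of the following.
\begin{description}
\item[(i)] The $1$-skeleton satisfies \textup{(G)}.
\item[(ii)] $r(x)$ is bounded above by a polynomial in the distance from $x$ to a fixed vertex.
\end{description}
Then $r$ is a constant multiple of $\bar r$.
\end{theorem}

\begin{proof}
By Corollary \ref{polynomial}, $f$ has at most polynomial growth in both cases. Suppose that $f$ is not constant. We shall show that its blow-downs must vanish at the center, and that this contradicts Proposition \ref{degiorgi} (b). Put
\[
X(R)=\avg_{B_R}\,(f-f_{B_R})^2,\qquad Y(R)=\avg_{B_R}f^2=X(R)+f_{B_R}^2 .
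\]

\smallskip
\textbf{Step 1:} there are $\sigma\in(0,1)$ and $R_*$ such that
\begin{equation}\label{decay}
X(\sigma R)\le\tfrac14X(R)\qquad\text{for all }R\ge R_* .
\end{equation}

Consider any blow-down sequence. For $\rho\le\rho_0/2$, let $k^+(\rho)$ be the least $k$ such that $g\le k$ at scale $\rho$, and let $k^-(\rho)$ be the greatest $k$ such that $-g\le-k$ at scale $\rho$. Put $O(\rho)=k^+(\rho)-k^-(\rho)\ge0$. This is non-decreasing in $\rho$. Proposition \ref{degiorgi} (a) with $k=0$ gives $O(\rho_0/2)\le C$.

Let $2\lambda\rho\le\rho_0/2$, and let $k^0$ be the midpoint of $k^-(2\lambda\rho)$ and $k^+(2\lambda\rho)$. One of the numbers $\la\one_{\{g\le k^0\}}\ra_\rho$ and $\la\one_{\{g\ge k^0\}}\ra_\rho$ is at least $\frac12$. Apply Proposition \ref{degiorgi} (b) to $g$ in the first case and to $-g$ in the second, with $\tau=O(2\lambda\rho)/2$. We obtain
\[
O(\rho/2)\le\big(1-\tfrac12c(\tfrac12)\big)\,O(2\lambda\rho),
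\]
which also holds trivially if $\tau=0$. By iteration there is $\sigma\in(0,1)$, independent of the blow-down sequence, such that $O(\sigma)\le\frac14$.

If \eqref{decay} failed for this $\sigma$ along a sequence $R_n\to\infty$, we would have $X(R_n)>0$, and $a_n=f_{B_{R_n}}$, $s_n=X(R_n)^{1/2}$ would define a blow-down sequence. Since the mean minimizes the mean square deviation,
\[
\frac14\le\lim_\omega\frac{X(\sigma R_n)}{X(R_n)}\le\big\la(g-k^-(\sigma))^2\big\ra_\sigma\le O(\sigma)^2\le\frac1{16},
\]
which is impossible.

\smallskip
\textbf{Step 2:} there is a constant $C_2$ such that, for every $j\ge1$,
\begin{equation}\label{vanishing}
\limsup_{R\to\infty}\frac{Y(\sigma^jR)}{Y(R)}\le C_2\,4^{-j}.
\end{equation}

Enlarge $R_*$ so that $f$ is not constant on $B_{R_*}$. Only finitely many different balls $B_R$ have $R\in[R_*,R_*/\sigma]$. So on this interval $X(R)$ is bounded below by a positive number, and $f_{B_R}$ is bounded above by some number $A$. Given $R\ge R_*$, choose $j\geq 0$ such that $\sigma^jR$ lies in this interval. By \eqref{decay}, $X(R)\ge4^jX(\sigma^jR)$. Hence $X(R)\to\infty$ as $R\to\infty$. By (D), $|f_{B_R}-f_{B_{\sigma R}}|\le CX(R)^{1/2}$. Using \eqref{decay} again,
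\[
f_{B_R}\le A+C\sum_{i=0}^{j-1}X(\sigma^iR)^{1/2}\le A+2CX(R)^{1/2}.
\]
Thus $X(R)\le Y(R)\le C_2X(R)$ for all large $R$, and \eqref{vanishing} follows from \eqref{decay}.

\smallskip
\textbf{Step 3:} positivity of $f$ contradicts \eqref{vanishing}.

Put $\rho_1=\rho_0/(2\lambda)$. If $Y(\rho_1R)/Y(R)$ tended to zero as $R\to\infty$, then $Y(\rho_1^{-j})$ would grow faster than every exponential in $j$. This is excluded by the polynomial growth of $f$. So there are $b>0$ and $R_n\to\infty$ with $Y(\rho_1R_n)\ge b\,Y(R_n)$.

Consider the blow-down sequence with $a_n=0$ and $s_n=Y(R_n)^{1/2}$. Then $g_n>0$ and $\la g^2\ra_{\rho_1}\ge b$. By Proposition \ref{degiorgi} (a), there is $L>0$ such that $g\le L$ at scale $\rho_0/2$, and hence at scale $\rho_1$. For $\tau=\sqrt{b/2}$ we have
\[
b\le\la g^2\ra_{\rho_1}\le\tau^2+2L^2\la\one_{\{g\ge\tau\}}\ra_{\rho_1},
\]
so $\theta=\la\one_{\{g\ge\tau\}}\ra_{\rho_1}$ is positive. Proposition \ref{degiorgi} (b), with $h=-g$ and $k=0$, shows that $-g\le-c(\theta)\tau$ at scale $\rho_1/2$. Consequently
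\[
\lim_\omega\frac{Y(\sigma^jR_n)}{Y(R_n)}=\la g^2\ra_{\sigma^j}\ge c(\theta)^2\tau^2
\]
whenever $\sigma^j\le\rho_1/2$. For large $j$ this contradicts \eqref{vanishing}.
\end{proof}

\begin{remark}
Let $\T$ be a regular covering of a closed triangulated $3$-manifold, and let $\bar r$ be the lift of a non-degenerate packing. If the deck group is virtually $\Z^k$ with $1\le k\le3$, then case (i) applies. If the deck group is any infinite virtually nilpotent group, then case (ii) gives rigidity among packings of polynomial growth. We do not know whether that restriction can be removed when the volume growth is faster than cubic. Our proof of the ring lemma does not extend to that case.
\end{remark}

Rodin and Sullivan \cite{RS} used rigidity to show that adjacent circles deep inside a finite hexagonal packing have nearly equal radii. Their compactness argument gives the following statement in dimension three.

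\begin{corollary}\label{finite}
Let $\T$ be a triangulation of $\R^3$ invariant under $\Z^3$, and let $\bar r$ be a non-degenerate $\Z^3$-invariant packing on $\T$. For every $\varepsilon>0$ there is $n$ with the following property. If $r$ is a packing and $K(r)=K(\bar r)$ on $B(x,n)$, then
\[
\Big|\frac{r(y)/r(x)}{\bar r(y)/\bar r(x)}-1\Big|<\varepsilon\qquad\text{for all }y\sim x .
\]
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $r_n$ with $n\to\infty$. After translating, scaling and passing to a subsequence, we may assume that $x$ and $y$ are fixed and that $r_n(x)=\bar r(x)$. By Lemma \ref{ring}, for each vertex $z$ the sequence $r_n(z)$ is bounded away from $0$ and $\infty$. A diagonal subsequence converges to a packing $r$. The solid angles are continuous, so $K(r)=K(\bar r)$ on $V$. Theorem \ref{main} gives $r=\bar r$, which contradicts the choice of $r_n$.
\end{proof}

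We finish by showing that (P) is needed. For a function $v$ on $V$ put $\|v\|^2=\sum_t(\osc_tv)^2$.

\begin{proposition}\label{flexible}
Suppose that the $1$-skeleton of $\T$ has at least two ends, and that $\sup|v|\le A\|v\|$ for some constant $A$ and all finitely supported $v$. Then every uniform packing $\bar r$ on $\T$ belongs to a continuous family of pairwise non-proportional uniform packings with the same curvature.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the completion of the finitely supported functions in the norm $\|\cdot\|$, which is equivalent to a Hilbert norm. By hypothesis, the elements of $\mathcal H$ are functions that tend to zero at infinity and satisfy $\sup|v|\le A\|v\|$. Choose a finite set of vertices whose complement has at least two infinite components, and let $\chi$ be the indicator function of one of them. Then $\|\chi\|<\infty$.

For $(\tau,v)$ near the origin of $\R\times\mathcal H$, the function $f=1+\tau\chi+v$ is uniformly close to $1$, so $r=\bar rf^2$ is a uniform packing. Put $\mathcal E(\tau,v)=\sum_te_t(f^2|_t)$. The function $f|_t\mapsto e_t(f^2|_t)$ vanishes together with its gradient on the diagonal. So it is a quadratic form in the differences $f_i-f_j$, whose coefficients are smooth functions of $f|_t$ with derivatives bounded uniformly in $t$. Hence $\mathcal E$ is smooth near the origin, and $\partial_v\mathcal E(0,0)=0$. By Lemma \ref{concavity} (b), the Hessian $\partial_v^2\mathcal E(0,0)$ is comparable to $\|\cdot\|^2$.

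The implicit function theorem gives $v(\tau)\in\mathcal H$, defined for small $\tau$, such that $v(0)=0$ and $\partial_v\mathcal E(\tau,v(\tau))=0$. By \eqref{grad e}, the derivative of $\mathcal E$ in the direction of the indicator function of a vertex $i$ is $-2f_i\sum_{t\ni i}\beta_i^t$. So \eqref{equation} shows that the corresponding packing has curvature $K(\bar r)$. Its factor $f$ tends to $1+\tau$ along one infinite component and to $1$ along another. Different values of $\tau$ therefore give non-proportional packings.
\end{proof}

For a concrete example, take two copies of a periodic triangulation of $\R^3$, remove an open tetrahedron from each, and glue along the boundaries. The $1$-skeleton of the resulting triangulation of $\R^3\#\R^3$ is the union of two transient periodic graphs with four common vertices. It satisfies (D), (G) and the hypotheses of Proposition \ref{flexible}. Hence Theorem \ref{general} is false without (P).

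\end{document}
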